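\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\newtheorem{corint}[thmint]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\La}{\Lambda}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\Cv}{\operatorname{Consv}^\phi(S)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

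\begin{document}
\setcounter{tocdepth}{1}

\title[Uniform Cohomology without Irreducibility]{Uniform Cohomology of Large Scale Interacting Systems without Irreducibility or Transferability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Kametani and Sasada decomposed the shift-invariant closed uniform forms of an irreducibly quantified interaction on a transferable graph with a free group action. In this article, we determine these forms on every connected locally finite infinite graph and for every group action, assuming only that particles can move to vacant sites. The first uniform cohomology vanishes unless the graph is quasi-isometric to a line or a ray, and we calculate it in all the remaining cases. By a second method, we give a necessary and sufficient condition for the decomposition to hold for an arbitrary interaction on $\Z^d$. We also show that whether it holds on $\Z$ is undecidable.
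\end{abstract}

\subjclass[2020]{Primary: 82C22, Secondary: 05C63, 20M50, 55N91}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

Varadhan's approach to the hydrodynamic limit of nongradient systems \cite{Var93} rests on a description of the shift-invariant closed forms on the configuration space. Up to exact forms, they should be the currents of the conserved quantities. Bannai, Kametani and Sasada \cite{BKS} isolated the algebraic content of this principle. They introduced uniform functions and forms, and proved that
\begin{equation}\label{eq: BKS}
	\cC/\cE\cong\Hom(G,\Cv).
\end{equation}
Here $\cC$ and $\cE$ are the spaces of shift-invariant closed and exact uniform forms, $G$ is the group of shifts, and $\Cv$ is the space of conserved quantities. Their result is the algebraic input for the $L^2$ decomposition of \cite{BSL2}.

The theorem of \cite{BKS} has three hypotheses. The action is free. The interaction is irreducibly quantified. The graph is transferable, or else it is weakly transferable and the interaction is simple, which forces $\dim\Cv=1$. Both conditions on the graph require that the complement of a ball never has a finite component.

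In this article, we remove the hypotheses on the action and on the graph, and we replace irreducibility by the requirement that a particle can hop to a vacant site. We calculate $\cC/\cE$ in this generality, including all the cases where \eqref{eq: BKS} is false. On $\Z^d$, we then drop every hypothesis on the interaction and characterize those for which the decomposition holds.

\subsection{The Large Scale Interacting System}

Throughout, $X=(X,E)$ is an \emph{infinite locale}, that is, an infinite, connected, locally finite, simple, symmetric directed graph. Its degrees need not be bounded. We write $d$ for the graph distance, and $B(x,R)$ and $B(e,R)$ for the sets of vertices within distance $R$ of a vertex $x$ and of an edge $e$.

Let $S$ be a set of states, possibly infinite, with a base state $*$. As in \cite{BSU,BKSWY}, we allow the interaction to be a relation. Thus an \emph{interaction} is a set $\phi$ of quadruples $\tau=(a,b;a',b')$ of states which contains, along with $\tau$, its reverse $(a',b';a,b)$ and its mirror image $(b,a;b',a')$. An interaction in the sense of \cite{BKS} is a map $S^2\to S^2$. Its graph generates an interaction in our sense with the same transitions and the same uniform forms.

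Let $S^X_*$ be the set of configurations $\eta\in S^X$ with finitely many \emph{particles}, meaning sites $x$ with $\eta_x\neq*$, and let $\star$ be the empty configuration. A \emph{transition} on an edge $e=(x,y)$ changes $(\eta_x,\eta_y)$ from $(a,b)$ to $(a',b')$ for some $\tau\in\phi$. A \emph{conserved quantity} is a function $\xi\colon S\to\R$ with $\xi(*)=0$ and $\xi(a)+\xi(b)=\xi(a')+\xi(b')$ for all $\tau\in\phi$. We put $c_\phi=\dim\Cv$ and $\xi_X(\eta)=\sum_x\xi(\eta_x)$.

Every $f\colon S^X_*\to\R$ is uniquely a sum $\sum_\La f_\La$ over the finite sets $\La\subset X$, where $f_\La$ has \emph{exact support} $\La$: it depends only on $\eta|_\La$, and vanishes if $\eta_x=*$ for some $x\in\La$ \cite[Proposition 3.3]{BKS}. The function $f$ is \emph{uniform} if the sets $\La$ with $f_\La\neq0$ have bounded diameter. We write $C^0_\unif$ for the space of uniform functions with $f(\star)=0$.

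A \emph{form} is an antisymmetric function of transitions $(\eta,\eta')$, such as $\partial f(\eta,\eta')=f(\eta')-f(\eta)$. It is \emph{closed} if its sum along every closed path is zero. It is \emph{uniform} if, for some $R\geq0$ and every edge $e$, its value at a transition on $e$ depends only on the states in $B(e,R)$ before and after the transition. If $R=0$ is possible, we call it a \emph{bond form}. Let $Z^1_\unif$ and $Z^1_0$ be the spaces of closed uniform forms and closed bond forms. The uniform cohomology groups $H^0_\unif$ and $H^1_\unif$ are the kernel and cokernel of $\partial\colon C^0_\unif\to Z^1_\unif$.

\begin{definition}
An interaction is
\begin{enumerate}
\item \emph{exchangeable}, if every pair $(a,b)$ can be changed to $(b,a)$ by a sequence of elements of $\phi$;
\item \emph{mobile}, if every pair $(a,*)$ can be so changed to $(*,a)$;
\item \emph{active}, if the graph on $S$ joining $a$ to $a'$ for each $(a,b;a',b')\in\phi$ is connected.
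\end{enumerate}
\end{definition}

An interaction is \emph{irreducibly quantified} if, on every finite connected graph, configurations with equal conserved quantities are joined by a path. Applying this to a single edge gives the first of the implications
\[
	\text{irreducibly quantified}\ \Rightarrow\ \text{exchangeable}\ \Rightarrow\ \text{mobile}\ \Rightarrow\ \text{active}.
\]
For instance, in Quastel's two-color exclusion process \cite{Qua92} particles hop to vacant sites but never swap, so it is mobile and not exchangeable.

We attach to $\phi$ the monoid
\[
	M=\bigl\langle\, S \bigm| *=1,\ \ ab=a'b'\ \text{ for }(a,b;a',b')\in\phi\,\bigr\rangle .
\]
Then $\Cv=\Hom(M,\R)$, and $M$ is commutative if $\phi$ is exchangeable. Let $\Alt(M)$ be the space of antisymmetric maps $M\times M\to\R$ which are homomorphisms in each variable. It is isomorphic to $\bigwedge^2\Cv$ when $c_\phi<\infty$, and it is zero if and only if $c_\phi\leq1$.

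\begin{definition}
A locale $X$ is
\begin{enumerate}
\item a \emph{quasi-line}, if there are $q\colon X\to\Z$ and $K\geq1$ with $|q(x)-q(y)|\leq K$ on every edge and $d(x,z)\leq K|q(x)-q(z)|+K$ for all $x,z$; equivalently, if $X$ is quasi-isometric to $\Z$ or $\N$;
\item \emph{narrow}, if it is the line $\Z$, or a finite connected graph with a ray attached at one vertex;
\item \emph{extensible}, if for all $x\neq z$ there is a neighbor $w$ of $z$ such that $d(v,w)=d(v,z)+1$ for every $v\in B(x,1)$.
\end{enumerate}
\end{definition}

Narrow locales, among them $\N$, are quasi-lines. The lattices $\Z^d$, the triangular, hexagonal and diamond lattices, and trees without leaves are extensible (Example \ref{ex: extensible}).

\subsection{Main Theorems and Relation to Earlier Work}

Let a group $G$ act on $X$ by automorphisms, and on functions by $(\sigma f)(\eta)=f(\eta\circ\sigma)$. Put
\[
	\cC=(Z^1_\unif)^G,\qquad \cE=\partial\bigl((C^0_\unif)^G\bigr).
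\]
Let $G_0$ be the normal subgroup generated by the stabilizers of the vertices. Choose a representative of each orbit of vertices, and for each $x$ choose $\sigma_x\in G$ carrying the representative of its orbit to $x$. For $\psi\in\Hom(G/G_0,\Cv)$, let
\[
	\theta_\psi(\eta)=\sum_{x\in X}\psi(\sigma_x)(\eta_x).
\]
We say that the \emph{standard decomposition} holds if $(\omega,\psi)\mapsto\omega+\partial\theta_\psi$ is an isomorphism from $\cE\oplus\Hom(G/G_0,\Cv)$ to $\cC$. For free actions, this is the conclusion of \cite[Theorem 1]{BKS}. Our main result is the following.

\begin{thmint}\label{thm: main}
Let $\phi$ be a mobile interaction, $X$ any infinite locale, and $G$ any group acting on $X$. Then $H^0_\unif\cong\Cv$ and
\[
	\cC\cong\cE\oplus\Hom(G/G_0,\Cv)\oplus(H^1_\unif)^G,
\]
the middle summand being embedded by $\psi\mapsto\partial\theta_\psi$. The group $H^1_\unif$ is as follows.
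\begin{enumerate}
\item If $X$ is not a quasi-line, then $H^1_\unif=0$.
\item If $X$ is a quasi-line, and either $X$ is not narrow or $M$ is commutative, then $H^1_\unif\cong\Alt(M)$. An automorphism of $X$ acts on it by $+1$ or $-1$, according as it preserves or reverses the orientation of $X$ (see \S\ref{subsec: orientation}).
\item If $X$ is narrow, then $H^1_\unif\cong H^1(M,\Map(\Pi,\R)/\R)$, where $\Pi$ is the right $M$-set of connected components of $S^X_*$ (see \S\ref{subsec: narrow}). For $X=\Z$ and $X=\N$, this group is $H^2(M,\R)$.
\end{enumerate}
\end{thmint}

In particular, we obtain the exact range of validity of the original decomposition.

\begin{corint}\label{cor: main}
Let $\phi$ be exchangeable. The standard decomposition fails if and only if $X$ is a quasi-line, $c_\phi\geq2$, and $G$ preserves the orientation. For $X=G=\Z$ and $c_\phi<\infty$, we have $\dim\cC/\cE=c_\phi(c_\phi+1)/2$.
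\end{corint}

For interactions which are not mobile, we have a structure theorem of a different kind. Write $C^0_\unif=C_1\oplus C_{\geq2}$, where the two summands collect the terms $f_\La$ with $|\La|=1$ and with $|\La|\geq2$.

\begin{thmint}\label{thm: bond}
If $\phi$ is active and $X$ is extensible, then $Z^1_\unif=Z^1_0\oplus\partial C_{\geq2}$. For every group $G$ acting on $X$, we have
\[
	\cC/\cE\cong (Z^1_0)^G/\partial(C_1^G).
\]
In particular, $\cC/\cE$ is finite dimensional if $S$ and $X/G$ are finite.
\end{thmint}

Now let $X=G=\Z^d$, with standard basis $\mathbf e_1,\dots,\mathbf e_d$. A \emph{chain} is a finitely supported function $c\colon\{1,\dots,d\}\times\phi\to\R$. A path in $S^X_*$, recorded as a sequence of elements of $\phi$ applied on edges $(x,x+\mathbf e_j)$, has a chain which counts the uses of each $\tau$ in each direction $j$. Writing $\tau=(a,b;a',b')$, we call $c$ \emph{balanced} if
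\[
	\sum_{j,\tau}c(j,\tau)\bigl(g(a')+g(b')-g(a)-g(b)\bigr)=0,\qquad
	\sum_{\tau}c(i,\tau)\bigl(\xi(b')-\xi(b)\bigr)=0
\]
for all $g\colon S\to\R$, all $\xi\in\Cv$ and all $i$. That is, $c$ has no net reaction and no net current.

\begin{thmint}\label{thm: criterion}
Let $\phi$ be an arbitrary interaction, and let $X=G=\Z^d$ with $d\geq1$. The standard decomposition holds if and only if $\phi$ is active and every balanced chain is a linear combination of chains of closed paths.
\end{thmint}

For finite $S$, the last condition can be certified by finitely many closed paths. It is not automatic, and in general it cannot be decided.

\begin{thmint}\label{thm: negative}
\begin{enumerate}
\item For every $\Delta\geq2$, there is an active interaction on a finite set with the following property. On every infinite locale with degrees at most $\Delta$, some $\Aut(X)$-invariant closed bond form has a nonzero class in $H^1_\unif$.
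\item For $X=G=\Z$, no algorithm decides whether the standard decomposition holds for a given mobile interaction on a finite set.
\end{enumerate}
\end{thmint}

The closest earlier results are due to Bannai and Sasada. In \cite{BSC}, they extend \eqref{eq: BKS} to all crystal lattices, for irreducibly quantified interactions which are simple if the dimension is one. In \cite{BSU}, they prove $H^0_\unif\cong\Cv$ for exchangeable interactions on all infinite locales. A nonzero class in $H^1_\unif$ for the two-species exclusion process on $\Z$ was exhibited in \cite[Appendix B.2]{BKS}. Our representatives in Theorem \ref{thm: main} (2) generalize that example, and on $\Z$ they are long range Hamiltonians of the type known from the ABC model \cite{EKKM}. Theorem \ref{thm: negative} (2) contrasts with Wachi's theorem that being irreducibly quantified is decidable \cite{Wac}.

We do not calculate $\cC/\cE$ for inactive interactions, or for non-mobile interactions on general locales, and we do not treat $L^2$-forms.

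\subsection{Overview}

The plan of the proof of Theorem \ref{thm: main} comes from \cite{BKS}: one attaches a pairing to a potential, shows that the pairing detects uniformity, and splits it using the divisibility of $\R$. The forms $\partial\theta_\psi$ are also taken from there. The difference is that we define the pairing on words spelled along a single geodesic ray. In \S\ref{sec: potentials}, we show that any configuration can be moved onto the ray while distant particles stay distant. This takes the place of transferability. We construct the pairing in \S\ref{sec: pairing} and prove Theorem \ref{thm: main} in \S\ref{sec: cohomology}.

In \S\ref{sec: bond}, we prove Theorems \ref{thm: bond} and \ref{thm: criterion} by removing the interaction terms of a potential one at a time. The argument is in the spirit of the Morse theory of Bestvina and Brady \cite{BB}. Theorem \ref{thm: negative} is proved in Appendix \ref{sec: examples}.

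\section{Potentials of Uniform Forms}\label{sec: potentials}

This section collects the tools common to both methods.

\subsection{Difference Operators}

Let $D_xf(\eta)=f(\eta)-f(\eta')$, where $\eta'$ is $\eta$ with the state at $x$ reset to $*$, and let $D_A=\prod_{x\in A}D_x$ for finite $A$. We have $D_xf=\sum_{\La\ni x}f_\La$. Hence $f$ depends only on the sites in $Y$ if and only if $D_xf=0$ for all $x\notin Y$. Also, $f$ is uniform if and only if there is $r$ such that $D_xD_zf=0$ whenever $d(x,z)>r$.

For $e=(x,y)$ and $\tau=(a,b;a',b')\in\phi$, let
\[
	\nabla_{e,\tau}f(\eta)=f(\eta\text{ with $(a',b')$ at $(x,y)$})-f(\eta\text{ with $(a,b)$ at $(x,y)$}).
\]
This function is independent of $\eta_x$ and $\eta_y$. Operators of these two kinds commute when they act on disjoint sets of sites. Since $\phi$ is closed under mirror images, an edge and its opposite give the same family of operators.

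Let $\cP_R$ be the space of $f$ with $f(\star)=0$ such that each $\nabla_{e,\tau}f$ depends only on the sites in $B(e,R)$, and let $\cP=\bigcup_R\cP_R$. Then $C_1\subset\cP_0$ and $C^0_\unif\subset\cP$. A closed form can be integrated on each component of $S^X_*$, so
\[
	Z^1_\unif=\partial\cP,\qquad Z^1_0=\partial\cP_0 .
\]

Suppose that $\phi$ is active. For each $s\in S$, fix states $*=s_0,\dots,s_n=s$ and elements $\tau_i(s)\in\phi$ of the form $(s_{i-1},\cdot\,;s_i,\cdot)$, with $n=0$ if $s=*$. For $e=(x,y)$, define
\[
	T_ef(\eta)=\sum_i\nabla_{e,\tau_i(\eta_x)}f(\eta).
\]
The function $T_ef$ is determined by the functions $\nabla_{e,\tau}f$. It is independent of $\eta_y$ and vanishes when $\eta_x=*$. The operator $T_e$ commutes with $D_z$ for $z\notin e$, and with $\nabla_{e',\tau}$ for $e'$ disjoint from $e$.

\begin{lemma}\label{lem: T}
Let $\phi$ be active and $e=(x,y)$. If $D_yf=0$, then $T_ef=D_xf$ and $\nabla_{e,\tau}f=\nabla_{e,\tau}D_xf$.
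\end{lemma}

\begin{proof}
As $f$ is independent of $\eta_y$, the sum defining $T_ef$ telescopes. The second identity holds because $f-D_xf$ is independent of both $\eta_x$ and $\eta_y$.
\end{proof}

\subsection{Moving Particles to a Ray}

By K\"onig's lemma, $X$ contains a geodesic ray $\rho=(\rho_0,\rho_1,\dots)$, which we fix. For each $x$, the integers $m-d(x,\rho_m)$ are nondecreasing in $m$ and at most $d(x,\rho_0)$. Their eventual value is the Busemann function $\beta(x)$. It is $1$-Lipschitz, and $\beta(\rho_m)=m$.

Given finitely many pebbles on distinct vertices, a \emph{step} moves one of them to an adjacent vacant vertex.

\begin{lemma}\label{lem: ray}
Let $L\in\N$, and place pebbles on distinct vertices $x_1,\dots,x_n$ with $\beta(x_1)\leq\dots\leq\beta(x_n)$. There is a sequence of steps taking them to $\rho_{m_1},\dots,\rho_{m_n}$ respectively, with $m_{i+1}-m_i>L$, during which any two pebbles initially at distance greater than $2L$ remain at distance greater than $L$.
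\end{lemma}

\begin{proof}
Choose $N$ such that $d(x_i,\rho_m)=m-\beta(x_i)>L$ for all $i$ and all $m\geq N$. Put $\ell_i=d(x_i,\rho_N)$, so that $\ell_1\geq\dots\geq\ell_n$. Let $K=\ell_1+L+1$ and $m_i=N+Ki$. For $i=n,n-1,\dots,1$ in turn, move pebble $i$ along a geodesic to $\rho_N$, and then along $\rho$ to $\rho_{m_i}$.

While pebble $i$ moves, a pebble $j>i$ sits at $\rho_{m_j}$, at distance at least $K-\ell_1>L$ from it. A pebble $j<i$ sits at $x_j$. After $t\leq\ell_i$ steps, the position $p$ of pebble $i$ satisfies
\[
	d(p,x_j)\geq \ell_j-(\ell_i-t)\geq t,\qquad d(p,x_j)\geq d(x_i,x_j)-t .
\]
Thus $d(p,x_j)\geq d(x_i,x_j)/2>0$. From $\rho_N$ onwards, $d(p,x_j)>L$ by the choice of $N$. So every step is allowed, and the distances behave as claimed.
\end{proof}

\subsection{Horizontal Uniform Functions}

\begin{proposition}\label{prop: H0}
If $\phi$ is active, then $\cP_0\cap C^0_\unif=C_1$. If $\phi$ is mobile, then $H^0_\unif=\{\xi_X\mid\xi\in\Cv\}$.
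\end{proposition}

\begin{proof}
Let $f\in\cP_0\cap C^0_\unif$, let $e=(x,y)$, and let $z\notin e$. Then $\nabla_{e,\tau}D_zf=0$ for all $\tau$. If $D_yD_zf=0$, Lemma \ref{lem: T} gives $D_xD_zf=T_eD_zf=0$. Hence the vanishing of $D_xD_zf$ is a property of two pebbles at $x\neq z$ which is preserved by steps. It holds when they are far apart, so by Lemma \ref{lem: ray} it always holds. Thus $f\in C_1$.

Now let $\phi$ be mobile and $f\in H^0_\unif$. By the above, $f(\eta)=\sum_xf_x(\eta_x)$ with $f_x(*)=0$. Moving a single particle across an edge $(x,y)$ shows that $f_x=f_y$, and $\partial f=0$ then says that this common function is a conserved quantity. The converse is clear.
\end{proof}

\section{Pairing and Criterion for Uniformity}\label{sec: pairing}

In this section and the next, $\phi$ is mobile. A \emph{hop} is a step of a particle, which carries its state with it. A hop along $e$ is a composition of transitions on $e$. Hence for $f\in\cP_R$:
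\begin{equation}\label{eq: local}
	\parbox{0.85\textwidth}{the increment of $f$ under a hop or transition on $e$ is unchanged if particles outside $B(e,R)$ are added or removed.}
\end{equation}

\subsection{The Pairing on Words}

Let $W$ be the free monoid on $S\setminus\{*\}$, where we read $*$ as the empty word. A configuration supported on $\rho$ \emph{spells} a word, by reading its particles outwards.

Let $f\in\cP_R$, and put $f^\circ=f-\sum_xf_{\{x\}}$. Then $f^\circ\in\cP_R$, and $f^\circ$ vanishes on configurations with at most one particle. Let $L=2R+1$, which bounds the diameter of $B(e,R)$. Call a configuration \emph{sparse} if its particles are at mutual distances greater than $L$. By \eqref{eq: local}, a hop from a sparse configuration does not change $f^\circ$.

Two sparse configurations on $\rho$ spelling the same word can be taken to a common one by hops through sparse configurations: move the particles far out, starting with the outermost. So we may define $F_f(w)$ as the value of $f^\circ$ at any sparse configuration on $\rho$ spelling $w$. This is independent of $R$ and linear in $f$. Put
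\[
	h_f(u,v)=F_f(uv)-F_f(u)-F_f(v)\qquad(u,v\in W).
\]
Then $h=h_f$ is a normalized cocycle:
\begin{equation}\label{eq: cocycle}
	h(u,v)+h(uv,w)=h(v,w)+h(u,vw),\qquad h(1,v)=h(u,1)=0.
\end{equation}

\begin{proposition}\label{prop: uniform}
A function $f\in\cP$ is uniform if and only if $h_f=0$.
\end{proposition}

\begin{proof}
Since $F_f$ vanishes on letters, $h_f=0$ is equivalent to $F_f=0$. If $f$ is uniform, then $f^\circ$ vanishes whenever the particles are sufficiently far apart, so $F_f=0$.

Conversely, suppose that $f\in\cP_R$ and $F_f=0$. We show that $D_xD_zf(\eta)=0$ if $d(x,z)>2L$. We may assume that $\eta$ has particles $p$ and $q$ at $x$ and $z$. Denoting the removal of a particle by a minus sign, we have
\begin{equation}\label{eq: second}
	D_xD_zf(\eta)=f^\circ(\eta)-f^\circ(\eta-q)-f^\circ(\eta-p)+f^\circ(\eta-p-q).
\end{equation}
Move all the particles of $\eta$ by hops as in Lemma \ref{lem: ray}, keeping track of $p$ and $q$. They stay at distance greater than $L$. So at each hop, along an edge $e$, one of them lies outside $B(e,R)$, say $q$. By \eqref{eq: local}, $f^\circ(\eta)$ and $f^\circ(\eta-q)$ have equal increments. So do $f^\circ(\eta-p)$ and $f^\circ(\eta-p-q)$, both increments being zero if $p$ is the hopping particle. Hence the right side of \eqref{eq: second} never changes. At the end, all four configurations are sparse and lie on $\rho$, so it is zero.
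\end{proof}

\subsection{Relations between Words}

Let $\Pi$ be the set of connected components of $S^X_*$. The configurations on $\rho$ spelling $w$ lie in a single component $\pi(w)$, and $\pi\colon W\to\Pi$ is surjective by Lemma \ref{lem: ray}. Write $w\approx w'$ if, for all $u,v\in W$ and $f\in\cP$,
\[
	\pi(uwv)=\pi(uw'v)\quad\text{and}\quad F_f(uwv)-F_f(uw'v)=F_f(w)-F_f(w').
\]
This is a congruence on $W$, and $h_f(u,v)$ depends only on the classes of $u$ and $v$.

\begin{lemma}\label{lem: relations}
We have $ab\approx a'b'$ for all $(a,b;a',b')\in\phi$. If $X$ is not narrow, then also $ab\approx ba$ for all letters $a,b$.
\end{lemma}

\begin{proof}
Fix $u,v$ and $f\in\cP_R$. Let $\gamma$ be either $\rho$ or a bi-infinite geodesic sharing its forward tail with $\rho$. A sparse configuration on $\gamma$ can be hopped into this tail through sparse configurations. So $\pi$ and $F_f$ may be evaluated on $\gamma$.

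It suffices to find a path between sparse configurations on $\gamma$ spelling $w$ and $w'$ which leaves room on $\gamma$ to write $u$ before and $v$ after, sparsely and at distance greater than $L$ from every edge used. Indeed, by \eqref{eq: local}, these added particles do not alter the increments of $f^\circ$ along the path.

For the first claim, take $\gamma=\rho$ and $n$ large. Put $a$ at $\rho_n$ and $b$ at $\rho_{n+L+1}$. Bring $b$ to $\rho_{n+1}$, apply the transition, and take $b'$ back to $\rho_{n+L+1}$.

For the second claim, suppose that $\gamma_n$ has a neighbor $p$ not on $\gamma$. Put $a$ at $\gamma_n$ and $b$ at $\gamma_{n+L+1}$. Move $a$ to $p$, then $b$ to $\gamma_{n-1}$, and then $a$ to $\gamma_{n+L}$. If infinitely many $\rho_n$ have degree at least $3$, we can do this with $\gamma=\rho$ and $n$ large.

Otherwise, there is $n_0$ such that $\rho_n$ has degree $2$ for all $n>n_0$. Then $X'=X\setminus\{\rho_n\mid n>n_0\}$ is connected, and it is infinite because $X$ is not narrow. Take a geodesic ray in $X'$ from $\rho_{n_0}$. Every path from $X'$ to the tail passes through $\rho_{n_0}$, so this ray and the tail form a bi-infinite geodesic $\gamma$. As $X\neq\Z$, some vertex of $\gamma$ has a neighbor not on $\gamma$, and there is unlimited room on both sides of it.
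\end{proof}

\section{Uniform Cohomology and the Main Theorem}\label{sec: cohomology}

We now determine which pairings occur, and then introduce the group action.

\subsection{Orientations}\label{subsec: orientation}

An \emph{$L$-orientation} of $X$ is an antisymmetric function
\[
	\varepsilon\colon\{(x,z)\mid d(x,z)>L\}\to\{\pm1\}
\]
which is unchanged by every step of $x$ or $z$ keeping their distance greater than $L$. The next lemma is related to the description of graphs without fat star minors in \cite{GP}.

\begin{lemma}\label{lem: orientation}
The locale $X$ is a quasi-line if and only if it has an $L$-orientation for some $L$. Up to a global sign, any $L$-orientation equals $\sgn(\beta(z)-\beta(x))$ on the pairs with $d(x,z)>2L$.
\end{lemma}

\begin{proof}
If $X$ is a quasi-line, then $d(x,z)>K^2+K$ implies $|q(z)-q(x)|>K$. So $\sgn(q(z)-q(x))$ is a $(K^2+K)$-orientation.

Conversely, an $L$-orientation $\varepsilon$ is constant on the pairs $(\rho_m,\rho_n)$ with $n-m>L$. Say its value there is $1$. If $d(x,z)>2L$ and $\beta(x)\leq\beta(z)$, then Lemma \ref{lem: ray} gives $\varepsilon(x,z)=1$. By antisymmetry, $\beta(x)=\beta(z)$ is impossible for such a pair. This proves the last assertion, and shows that the level sets of $\beta$ have diameter at most $2L$.

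Every vertex has a neighbor at which $\beta$ is larger by one, namely the next vertex on a geodesic to $\rho_m$ for $m$ large. Walking up from the lower of two vertices to the level of the other gives $d(x,z)\leq|\beta(x)-\beta(z)|+2L$. Hence $X$ is a quasi-line, with $q=\beta$.
\end{proof}

For a quasi-line, fix such an $L$. From now on, let $\varepsilon(x,z)=\sgn(\beta(z)-\beta(x))$ if $d(x,z)>2L$, and $\varepsilon(x,z)=0$ otherwise. Automorphisms carry $L$-orientations to $L$-orientations. Hence $\varepsilon(\sigma x,\sigma z)=\chi(\sigma)\varepsilon(x,z)$ for a character $\chi\colon\Aut(X)\to\{\pm1\}$, which by the lemma is independent of the choices. We say that $\sigma$ \emph{preserves the orientation} if $\chi(\sigma)=1$.

\subsection{The Commutative Case}

Let $A$ be the largest commutative quotient of $M$, written additively. For cancellative monoids, the splitting in the following lemma is proved in \cite[\S5.1]{BKS}. We need it without cancellation.

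\begin{lemma}\label{lem: split}
Let $h$ be a normalized cocycle on $A$. Then $\lambda(u,v)=h(u,v)-h(v,u)$ is additive in each variable. If $\lambda=0$, then $h(u,v)=k(u+v)-k(u)-k(v)$ for some $k\colon A\to\R$ with $k(0)=0$.
\end{lemma}

\begin{proof}
The product $(u,s)(v,t)=(u+v,s+t+h(u,v))$ makes $\tilde A=A\times\R$ a monoid. The elements $(0,r)$ are central, and
\begin{equation}\label{eq: free}
	y\,(0,r)=y\,(0,r')\ \text{ for some }y\in\tilde A\quad\Longrightarrow\quad r=r'.
\end{equation}
We have $(u,s)(v,t)=(v,t)(u,s)(0,\lambda(u,v))$. Commuting $(u,0)$ past $(v,0)(w,0)$ in one step and in two steps gives $\lambda(u,v+w)=\lambda(u,v)+\lambda(u,w)$.

If $\lambda=0$, then $\tilde A$ is commutative, and by \eqref{eq: free} the group $\R$ injects into its Grothendieck group. Since $\R$ is divisible, there is a homomorphism $p\colon\tilde A\to\R$ with $p(0,r)=r$. Take $k(u)=-p(u,0)$.
\end{proof}

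For a quasi-line $X$ and $\lambda\in\Alt(M)$, define
\[
	Q_\lambda(\eta)=\frac12\sum_{x,z\in X}\varepsilon(x,z)\,\lambda(\eta_x,\eta_z).
\]
Note that $\sigma Q_\lambda=\chi(\sigma)Q_\lambda$.

\begin{proposition}\label{prop: commutative}
Assume that $X$ is not narrow or that $M$ is commutative. If $X$ is not a quasi-line, then $H^1_\unif=0$. If $X$ is a quasi-line, then $\lambda\mapsto[\partial Q_\lambda]$ is an isomorphism from $\Alt(M)$ to $H^1_\unif$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: relations}, $\pi$ factors through $A$ and each $h_f$ descends to a cocycle on $A$. The sum in $A$ of the states of a configuration is preserved by transitions, so $\pi$ identifies $A$ with $\Pi$. Thus the $f\in\cP$ with $\partial f=0$ correspond to the functions $k\colon A\to\R$ with $k(0)=0$, and for these $h_f(u,v)=k(u+v)-k(u)-k(v)$.

For $f\in\cP$, put $\lambda_f(u,v)=h_f(u,v)-h_f(v,u)$. By Lemma \ref{lem: split} and Proposition \ref{prop: uniform}, $\lambda_f$ lies in $\Alt(M)$, and it vanishes if and only if $f$ is the sum of a uniform function and a function with zero differential. Therefore $[\partial f]\mapsto\lambda_f$ is a well defined injection $H^1_\unif\to\Alt(M)$.

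Suppose that $f\in\cP_R$ and $\lambda_f\neq0$, and let $L=2R+1$. There are letters $a,b$ such that $\lambda_f(a,b)=F_f(ab)-F_f(ba)$ is nonzero. The function
\[
	(x,z)\longmapsto\frac{f^\circ(a\text{ at }x,\ b\text{ at }z)-f^\circ(b\text{ at }x,\ a\text{ at }z)}{\lambda_f(a,b)}
\]
is antisymmetric, and is unchanged by steps while $d(x,z)>L$. By Lemma \ref{lem: ray}, its values for $d(x,z)>2L$ are $\pm1$. So it gives a $2L$-orientation, and $X$ is a quasi-line. This proves the first assertion.

Now let $X$ be a quasi-line, with $L$ and $\varepsilon$ as in \S\ref{subsec: orientation}. If $e=(x,y)$ and $z\notin B(e,2L)$, then $\varepsilon(x,z)=\varepsilon(y,z)$. The terms of $Q_\lambda$ coupling $z$ to $e$ therefore add up to $\varepsilon(x,z)\lambda(\eta_x\eta_y,\eta_z)$, which is preserved by transitions on $e$. Hence $Q_\lambda\in\cP_{2L}$. Moreover $F_{Q_\lambda}(s_1\cdots s_n)=\sum_{i<j}\lambda(s_i,s_j)$, so our injection sends $[\partial Q_\lambda]$ to $2\lambda$. This proves the second assertion.
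\end{proof}

\subsection{Narrow Locales}\label{subsec: narrow}

Let $X$ be narrow. Either $X=\Z$ and we take $\rho_n=n$, or $X$ is a finite graph $H$ with the ray $\rho$ attached at $\rho_0\in H$. Order $X$ linearly so that $\beta$ is nondecreasing. In the second case, $H$ is an initial segment ending at $\rho_0$. Let $w(\eta)\in W$ list the particles of $\eta$ in this order. By Lemma \ref{lem: ray}, the component of $\eta$ is $\pi(w(\eta))$.

Suppose that $\pi(u)=\pi(u')$. A path between sparse configurations spelling $u$ and $u'$ uses finitely many edges, so any word $v$ can be appended far out on $\rho$. By \eqref{eq: local},
\begin{equation}\label{eq: append}
	\pi(uv)=\pi(u'v),\qquad h_f(u,v)=h_f(u',v)\quad(f\in\cP).
\end{equation}
Together with Lemma \ref{lem: relations}, this shows that $\pi(u)v=\pi(uv)$ defines a right action of $M$ on $\Pi$. So $M$ acts on $\Map(\Pi,\R)$ by $(mk)(p)=k(pm)$, and also on the quotient by the constants. As usual, $H^1(M,\,\cdot\,)$ is the space of maps with $c(mn)=c(m)+mc(n)$, modulo the maps $m\mapsto mk-k$.

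\begin{proposition}\label{prop: narrow}
If $X$ is narrow, then $H^1_\unif\cong H^1(M,\Map(\Pi,\R)/\R)$, and every class is represented by $\partial(F\circ w)$ for some $F\colon W\to\R$. If $X$ is $\Z$ or $\N$, then $H^1_\unif\cong H^2(M,\R)$.
\end{proposition}

\begin{proof}
Let $p_0$ be the component of $\star$, and let $\mathcal Z$ be the space of $h\colon\Pi\times M\to\R$ with
\[
	h(p,m)+h(pm,n)=h(p_0m,n)+h(p,mn),\qquad h(p_0,m)=0 .
\]
Taking $m=n=1$ shows that $h(p,1)=0$. By \eqref{eq: cocycle}, \eqref{eq: append} and Lemma \ref{lem: relations}, each $h_f$ lies in $\mathcal Z$.

Conversely, let $h\in\mathcal Z$. Define $F(1)=0$ and $F(us)=F(u)+h(\pi(u),s)$ for letters $s$. Then $F$ vanishes on letters, and induction on the length of $v$ gives $F(uv)=F(u)+F(v)+h(\pi(u),v)$. Hence, for all words $u,t,v$,
\[
	F(utv)=F(u)+F(t)+F(v)+h(\pi(u),t)+h(\pi(u)t,v).
\]
Let $f=F\circ w$. A transition on an edge whose endpoints are consecutive in the order replaces a factor $ab$ of $w(\eta)$ by $a'b'$, with $ab=a'b'$ in $M$. It therefore changes $f$ by $F(a'b')-F(ab)$. Any other edge lies in $H$. A transition there replaces the prefix $u=w(\eta|_H)$ by a word $u'$ with $\pi(u')=\pi(u)$, and changes $f$ by $F(u')-F(u)$. As $H$ is finite, we conclude that $f\in\cP$, and clearly $h_f=h$.

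By Proposition \ref{prop: uniform}, we obtain $\cP/C^0_\unif\cong\mathcal Z$. The $f\in\cP$ with $\partial f=0$ are the functions $k$ on $\Pi$ with $k(p_0)=0$, and their pairings are $k(pm)-k(p)-k(p_0m)$. So $H^1_\unif$ is the quotient of $\mathcal Z$ by these pairings. Represent the elements of $\Map(\Pi,\R)/\R$ by functions vanishing at $p_0$. Then $c(m)=h(\cdot,m)$ identifies this quotient with $H^1(M,\Map(\Pi,\R)/\R)$.

On $\Z$ and $\N$, every edge has consecutive endpoints, so transitions preserve the image of $w(\eta)$ in $M$. Thus $\Pi=M$, and the quotient is that of the normalized $2$-cocycles on $M$ by the coboundaries.
\end{proof}

\subsection{Group Action on the Configuration Space}

We can now complete the proof of our main result.

\begin{proof}[Proof of Theorem \ref{thm: main}]
The cohomology is given by Propositions \ref{prop: H0}, \ref{prop: commutative} and \ref{prop: narrow}. It remains to decompose $\cC$, by finding the kernel and image of the natural map $\cC\to(H^1_\unif)^G$.

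The kernel consists of the invariant forms $\partial f$ with $f\in C^0_\unif$. For $\psi\in\Hom(G/G_0,\Cv)$, we have $\psi(\sigma_{\sigma x})=\psi(\sigma)+\psi(\sigma_x)$, and hence $(1-\sigma)\theta_\psi=\psi(\sigma)_X$. So $\partial\theta_\psi$ is in the kernel.

Conversely, let $\partial f$ be in the kernel. By Proposition \ref{prop: H0}, $(1-\sigma)f=\psi(\sigma)_X$ with $\psi(\sigma)\in\Cv$. Since $G$ fixes every $\xi_X$, the map $\psi$ is a homomorphism and depends only on $\partial f$. It is zero if $\partial f\in\cE$. If $\sigma x=x$, then the term of $(1-\sigma)f$ with exact support $\{x\}$ vanishes, so $\psi(\sigma)=0$. Thus $\psi$ factors through $G/G_0$, and $f-\theta_\psi$ is invariant. This identifies the kernel with $\cE\oplus\Hom(G/G_0,\Cv)$.

Finally, we show that every invariant class has an invariant representative. In case (2), the form $\partial Q_\lambda$ is one. If $X=\Z$, a representative $\omega=\partial(F\circ w)$ is invariant under translations, and if $G$ contains a reflection $\sigma$, we take $(\omega+\sigma\omega)/2$.

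For any other narrow locale, the set of vertices of degree different from $2$ is finite and nonempty. For large $n$, the vertex $\rho_n$ is the only vertex at its distance from this set, so it is fixed by all automorphisms. Thus $\Aut(X)$ is finite, and we average a representative over the image of $G$.
\end{proof}

Corollary \ref{cor: main} follows at once, since $M$ is commutative for exchangeable $\phi$, and the standard decomposition holds exactly when $(H^1_\unif)^G=0$.

\section{Reduction to Bond Forms}\label{sec: bond}

In this section we prove Theorems \ref{thm: bond} and \ref{thm: criterion}. Particles may now be unable to move, and the operators $T_e$ take the place of hops.

\subsection{Extensible Locales}

\begin{example}\label{ex: extensible}
The following choices of $w$ verify extensibility.
\begin{enumerate}
\item In a tree without leaves, take a neighbor of $z$ not in the direction of $x$.
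\item In $\Z^d$, choose $j$ with $z_j\neq x_j$ and take $w=z+\sgn(z_j-x_j)\mathbf e_j$.
\item The triangular lattice is $\{x\in\Z^3\mid\sum x_i=0\}$, with half the $\ell^1$ distance. Take $w=z+\mathbf e_i-\mathbf e_j$, where $z_i>x_i$ and $z_j<x_j$.
\item The hexagonal and diamond lattices are $\{x\in\Z^k\mid\sum x_i\in\{0,1\}\}$ for $k=3,4$, with the $\ell^1$ distance. By symmetry, assume that $\sum z_i=0$. If $z_j>x_j$ for some $j$, take $w=z+\mathbf e_j$. Otherwise $x=z+\mathbf e_i$, and we take $w=z+\mathbf e_j$ with $j\neq i$.
\end{enumerate}
\end{example}

\subsection{Removing Interaction Terms}

In this subsection, $\phi$ is active. We write $A+x$ and $A-x$ for adding and deleting a vertex. Let $\cK$ be a family of finite subsets of $X$ which is closed under taking subsets. We call $f$ \emph{$\cK$-local} if
\[
	D_A\nabla_{e,\tau}f=0
\]
for all $e=(x,y)$, all $\tau\in\phi$, and all finite $A\subset X\setminus e$ with $A+x\notin\cK$ and $A+y\notin\cK$.

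Let $\La$ be a maximal member of $\cK$. An \emph{exit} of $\La$ is an edge $(x,y)$ with $x\in\La$, $y\notin\La$ and $\La-x+y\notin\cK$. Two exits $(x,y)$ and $(z,w)$ are \emph{linked} if they are disjoint and $\La-x-z+y+w\notin\cK$.

\begin{lemma}\label{lem: remove}
Suppose that the graph of exits and links of $\La$ is connected and has at least two vertices. If $f$ is $\cK$-local, then $f-g$ is $(\cK\setminus\{\La\})$-local for some $g$ with exact support $\La$.
\end{lemma}

\begin{proof}
For an exit $e=(x,y)$, put $g_e=T_eD_{\La-x}f$. This function vanishes if a site of $\La$ is at the base state, and it is independent of $\eta_y$. If $u\notin\La+y$, then neither $\La+u$ nor $\La-x+y+u$ is in $\cK$, so $D_ug_e=T_eD_{\La-x+u}f=0$. Hence $g_e$ has exact support $\La$.

Let $e=(x,y)$ and $e'=(z,w)$ be linked, and put $A=\La-x-z$. None of $A+x+w$, $A+y+z$ and $A+y+w$ is in $\cK$. Since $f$ is $\cK$-local,
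\[
	D_w\nabla_{e,\tau}D_Af=0,\qquad D_yT_{e'}D_Af=0 .
\]
Applying Lemma \ref{lem: T} first to $e'$ and then to $e$, we get
\begin{equation}\label{eq: link}
\begin{split}
	\nabla_{e,\tau}D_{\La-x}f&=D_z\nabla_{e,\tau}D_Af=T_{e'}\nabla_{e,\tau}D_Af\\
	&=\nabla_{e,\tau}T_{e'}D_Af=\nabla_{e,\tau}D_xT_{e'}D_Af=\nabla_{e,\tau}g_{e'}
\end{split}
\end{equation}
for all $\tau$. Therefore $g_e=T_eg_{e'}=D_xg_{e'}=g_{e'}$. By connectedness, all the $g_e$ equal a single function $g$. Every exit is linked to another, so \eqref{eq: link} holds for every exit $e$, with $g$ in place of $g_{e'}$.

Now take any $e=(x,y)$ and $A\subset X\setminus e$ such that neither $A+x$ nor $A+y$ is in $\cK\setminus\{\La\}$. Suppose first that neither equals $\La$. Then $D_A\nabla_{e,\tau}f=0$. Also $D_A\nabla_{e,\tau}g=0$, since otherwise $\La$ would contain $A$ and an endpoint of $e$. In the remaining case, we may assume that $A+x=\La$. Then $e$ is an exit, and \eqref{eq: link} gives $D_A\nabla_{e,\tau}f=\nabla_{e,\tau}g=D_A\nabla_{e,\tau}g$.
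\end{proof}

Let $\cK_r$ be the family of subsets of $X$ of diameter at most $r$.

\begin{proposition}\label{prop: descend}
Let $X$ be extensible and $r\geq1$. If $f$ is $\cK_r$-local, then $f-g$ is $\cK_{r-1}$-local for some $g\in C_{\geq2}$.
\end{proposition}

\begin{proof}
Enumerate the unordered pairs of vertices at distance $r$ as $P_1,P_2,\dots$. For $i=1,2,\dots$ in turn, delete from $\cK_r$ the finitely many remaining sets which contain $P_i$, in order of decreasing cardinality. We check that Lemma \ref{lem: remove} applies at every deletion.

Suppose that $\La\supset P_i=\{x,z\}$ is about to be deleted from the current family $\cK$. By the order of deletion, $\La$ is maximal in $\cK$. Call a pair \emph{forbidden} if it has distance greater than $r$ or is one of $P_1,\dots,P_{i-1}$. No member of $\cK$ contains a forbidden pair, and a finite set outside $\cK$ contains either a forbidden pair or $P_i$.

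By extensibility, choose a neighbor $w$ of $z$ for the ordered pair $(x,z)$, and a neighbor $y$ of $x$ for $(z,x)$. Then
\[
	d(x,w)=d(y,z)=r+1,\qquad d(y,w)=r+2 .
\]
So $(x,y)$ and $(z,w)$ are linked exits. We show that any other exit $(u,v)$ is linked to one of them.

Suppose that $u\notin\{x,z\}$. If $v\neq y$, then $(u,v)$ is linked to $(x,y)$, because $\La-u-x+v+y$ contains the forbidden pair $\{y,z\}$. If $v=y$, then $v\neq w$, and $(u,v)$ is linked to $(z,w)$ in the same way.

Suppose that $u=x$. Then $v\neq w$, as $d(x,w)\geq2$. The set $\La-x+v$ is outside $\cK$ and does not contain $P_i$. So it contains a forbidden pair, necessarily of the form $\{v,z'\}$ with $z'\in\La-x$. If $z'\neq z$, this pair lies in $\La-x-z+v+w$. If $z'=z$, then $d(v,w)=d(v,z)+1\geq r+1$, so $\{v,w\}$ is forbidden. In both cases, $(x,v)$ is linked to $(z,w)$. The case $u=z$ is symmetric.

Thus Lemma \ref{lem: remove} successively produces a function $g_\La$ with exact support $\La$ for each $\La$ of diameter $r$. Their sum $g$ lies in $C_{\geq2}$. Fix $e=(x,y)$, $\tau$ and $A$ with $A+x,A+y\notin\cK_{r-1}$. After finitely many deletions, both of these sets are outside the current family, and every $\La$ of diameter $r$ meeting $e$ has been treated. Hence $D_A\nabla_{e,\tau}(f-g)=0$.
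\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bond}]
A function $f\in\cP_R$ is $\cK_{2R+1}$-local, and a $\cK_0$-local function vanishing at $\star$ lies in $\cP_0$. Applying Proposition \ref{prop: descend} finitely many times gives $\cP=\cP_0+C_{\geq2}$.

If $g\in C_{\geq2}$ and $\partial g$ is a bond form, then $g=0$ by Proposition \ref{prop: H0}. So $Z^1_\unif=Z^1_0\oplus\partial C_{\geq2}$, and $\partial$ is injective on $C_{\geq2}$. All of these spaces are stable under $G$. Therefore
\[
	\cC=(Z^1_0)^G\oplus\partial(C_{\geq2}^G),\qquad \cE=\partial(C_1^G)\oplus\partial(C_{\geq2}^G).
\]
Finally, an invariant bond form is determined by one number for each $\tau\in\phi$ and each orbit of edges.
\end{proof}

\begin{remark}
Some condition on $X$ is needed in Theorem \ref{thm: bond}. For mobile $\phi$ and $f\in\cP_0$, no hop changes $f^\circ$. On the ladder $\Z\times\{0,1\}$, two particles can be interchanged by hops, so $\lambda_f=0$. Hence for $\lambda\neq0$, the form $\partial Q_\lambda$ is not cohomologous to a bond form.
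\end{remark}

\subsection{The Euclidean Lattice}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Write $\xi_j=\psi(\mathbf e_j)$. The space $C_1^G$ consists of the functions $g_X(\eta)=\sum_xg(\eta_x)$ with $g(*)=0$. For $e=(x,x+\mathbf e_j)$, we have
\begin{equation}\label{eq: standard}
	\nabla_{e,\tau}(g_X+\theta_\psi)=g(a')+g(b')-g(a)-g(b)+\xi_j(b')-\xi_j(b).
\end{equation}

Suppose that $\phi$ is not active. Let $\xi$ be the indicator of a component not containing $*$ of the graph on $S$. Then $\xi$ is a nonzero conserved quantity, and taking every $\xi_j=\xi$ gives $\partial\theta_\psi=0$. So the standard decomposition fails.

Assume from now on that $\phi$ is active. If $\partial\theta_\psi\in\cE$, then by Proposition \ref{prop: H0} the expression \eqref{eq: standard} vanishes identically for some $g$. Passing to the mirror image of $\tau$ preserves the terms in $g$ and changes the sign of $\xi_j(b')-\xi_j(b)$. So this difference is always zero, and $\xi_j=0$ because $\phi$ is active. Thus $(\omega,\psi)\mapsto\omega+\partial\theta_\psi$ is injective. By Theorem \ref{thm: bond}, it is surjective if and only if every invariant closed bond form is of the form \eqref{eq: standard}.

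The invariant closed bond forms are exactly the linear functionals on chains which vanish on the chains of closed paths. Let $U$ be the vector space with basis $S$, and let $V$ be its quotient by $*$ and the vectors $a'+b'-a-b$, so that $V^*=\Cv$. Define a linear map $\mu$ from chains to $U\oplus V^d$ by sending $(j,\tau)$ to $a'+b'-a-b$ in $U$ together with $b'-b$ in the $j$-th copy of $V$. Its kernel is the space of balanced chains. The functionals \eqref{eq: standard} form the image of the transpose of $\mu$, which is the annihilator of $\ker\mu$. Two subspaces coincide if and only if their annihilators do, so the theorem follows.
\end{proof}

\appendix

\section{Examples}\label{sec: examples}

\subsection{The Pair-Flip Interaction}

Let $|S|\geq2$, and let $\phi$ consist of all $(a,a;b,b)$. This interaction is active but not mobile, and $\Cv=0$. Consider an invariant closed bond form on $\Z^d$. Closed paths on a single edge show that its value on $(a,a;b,b)$ in direction $j$ is $g_j(b)-g_j(a)$, for some $g_j$ with $g_j(*)=0$. Filling a unit square with $b$ along one direction and emptying it along the other shows that $g_j=g$ is independent of $j$. So the form is $\partial g_X/2$, and Theorem \ref{thm: bond} gives $\cC=\cE$ for $X=G=\Z^d$.

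\subsection{A Counterexample in Every Dimension}

\begin{proof}[Proof of Theorem \ref{thm: negative} (1)]
Let $m=2\Delta+2$, $n=m^2-1$, $S=\Z/n\Z$ and $*=0$. Let $\phi$ consist of
\[
	\tau_i=(i,\,mi;\ i+1,\,mi+1)\qquad(i\in S)
\]
and their reverses. The mirror image of $\tau_i$ is $\tau_{mi}$, since $m^2=1$ in $S$. So $\phi$ is an active interaction. Let $\omega$ be the bond form equal to $1$ on each $\tau_i$ and $-1$ on its reverse. It is invariant under $\Aut(X)$.

Given a path, lift the state of each site $x$ at time $t$ to an integer $H_x(t)$, with increments $0$ or $\pm1$. We claim that $|H_x(t)-H_x(s)|\leq\Delta$ for all $x$ and $s<t$. If not, take a violation with $t-s$ minimal. During $[s,t]$, the function $H_x$ crosses $\Delta+1$ consecutive unit intervals. Two of them, say $[i,i+1]$ and $[j,j+1]$ with $0<|i-j|\leq\Delta$, are crossed in transitions with the same neighbor $y$. In these transitions, $H_y$ crosses intervals whose left endpoints are congruent to $mi$ and $mj$ modulo $n$. Since $m\leq m|i-j|<n/2$, these endpoints differ by at least $m$. So $H_y$ varies by at least $m\geq\Delta+2$ within $[s,t]$, and hence by more than $\Delta$ within a shorter interval. This contradiction proves the claim.

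Along a closed path, the total change of $H_x$ is a multiple of $n>\Delta$, so it is zero. The sum of $\omega$ along the path is half the sum of these changes. Hence $\omega$ is closed.

If $\omega=\partial f$ with $f\in C^0_\unif$, then $f\in C_1$ by Proposition \ref{prop: H0}. For a fixed edge $e$, the sum $\sum_{i\in S}\nabla_{e,\tau_i}f$ then telescopes to zero at both endpoints, as $m$ is invertible modulo $n$. But this sum equals $n$.
\end{proof}

\subsection{Undecidability on the Line}

We use three standard facts. There is a finitely presented group with unsolvable word problem, by the theorem of Novikov and Boone \cite[Chapter 12]{Rot}. The group $H^2(\Gamma,\R)$ classifies the central extensions of a group $\Gamma$ by $\R$. An amalgamated product has a Mayer--Vietoris sequence in cohomology. For the last two, see \cite[IV.3, VII.9]{Bro}. The undecidability of the vanishing of the second homology of groups goes back to Gordon \cite{Gor}. We need a version for presentations coming from interactions.

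\begin{proof}[Proof of Theorem \ref{thm: negative} (2)]
Let $\Gamma_0$ be a finitely presented group with unsolvable word problem and generators $g_1,\dots,g_k$. The group $\Gamma_0*\langle g_0\rangle$ is generated by the elements $g_0,g_0g_1,\dots,g_0g_k$, all of infinite order. For each of them, amalgamate an infinite dihedral group, identifying the element with the product of the two generating involutions. We obtain a finitely presented group containing $\Gamma_0$ of the form
\[
	\Gamma=\langle\, T\mid t^2=1\ (t\in T),\ r=1\ (r\in\mathcal R)\,\rangle .
\]
Its word problem is unsolvable. With a new letter $z$, let
\[
	K=\langle\, T\cup\{z\}\mid t^2=1,\ rtr^{-1}=t\quad(t\in T\cup\{z\},\ r\in\mathcal R)\,\rangle .
\]
The words in $\mathcal R$ generate a central subgroup of $K$, with quotient $\Gamma*\langle z\mid z^2\rangle$. For a word $w$ in $T$, let
\[
	M_w=\langle\, K,a,b\mid a^2=b^2=1,\ z\cdot wzw^{-1}=ab\,\rangle .
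\]

Suppose that $w=1$ in $\Gamma$. Then $w$ is central in $K$, so $M_w=K*\langle a\mid a^2\rangle$. In a central extension by $\R$, an element of square $1$ has a unique lift of square $1$. By uniqueness, these lifts of the generators satisfy the relations $rtr^{-1}=t$. Hence every such extension of $M_w$ splits, and $H^2(M_w,\R)=0$.

Suppose that $w\neq1$ in $\Gamma$. Then $zwzw^{-1}$ has infinite order in $\Gamma*\langle z\mid z^2\rangle$, and hence in $K$. So $M_w$ is the amalgamated product over $\Z$ of $K$ and an infinite dihedral group. Both factors are generated by involutions, so their first real cohomology vanishes. By the Mayer--Vietoris sequence, $H^1(\Z,\R)=\R$ injects into $H^2(M_w,\R)$.

It remains to realize $M_w$ by an interaction. For generators $s,t$, we may name the conjugate $sts$ by a new generator $t'$, with the relations $t's=st$ and $t'^2=1$. Repeating this, we name all the elements $rtr^{-1}$ and $wzw^{-1}$. This effectively produces a finite presentation of $M_w$ which includes $t^2=1$ for every generator, and in which every relation has the form $s_1s_2=s_3s_4$, with each $s_i$ a generator or $1$.

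Let $S$ consist of the generators and $*=1$. Let $\phi$ consist of these relations and all $(s,*;*,s)$, together with their reverses and mirror images. Then $\phi$ is mobile. The mirror relations follow from the original ones by taking inverses, so $M=M_w$. By Theorem \ref{thm: main} and Proposition \ref{prop: narrow}, the standard decomposition holds for $X=G=\Z$ if and only if $H^2(M_w,\R)=0$. This is equivalent to $w=1$ in $\Gamma$, which is undecidable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} K.~Bannai, Y.~Kametani and M.~Sasada, \emph{Topological structures of large-scale interacting systems via uniform functions and forms}, Forum Math. Sigma \textbf{12} (2024), e107; arXiv:2009.04699.

\bibitem{BKSWY} K.~Bannai, J.~Koriki, M.~Sasada, H.~Wachi and S.~Yamamoto, \emph{On interactions for large scale interacting systems}, arXiv:2410.06778.

\bibitem{BSL2} K.~Bannai and M.~Sasada, \emph{Varadhan's decomposition of shift-invariant closed $L^2$-forms for large scale interacting systems on the Euclidean lattice}, arXiv:2111.08934.

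\bibitem{BSC} K.~Bannai and M.~Sasada, \emph{Varadhan's decomposition of shift-invariant closed uniform forms for large scale interacting systems on general crystal lattices}, arXiv:2208.14917.

\bibitem{BSU} K.~Bannai and M.~Sasada, \emph{On uniform functions on configuration spaces of large scale interacting systems}, arXiv:2408.12886.

\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Bro} K.~S.~Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{EKKM} M.~R.~Evans, Y.~Kafri, H.~M.~Koduvely and D.~Mukamel, \emph{Phase separation in one-dimensional driven diffusive systems}, Phys. Rev. Lett. \textbf{80} (1998), 425--429.

\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu, \emph{Graph minors and metric spaces}, arXiv:2305.07456.

\bibitem{Gor} C.~McA.~Gordon, \emph{Some embedding theorems and undecidability questions for groups}, in Combinatorial and Geometric Group Theory, London Math. Soc. Lecture Note Ser. 204, 1995, 105--110.

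\bibitem{Qua92} J.~Quastel, \emph{Diffusion of color in the simple exclusion process}, Comm. Pure Appl. Math. \textbf{45} (1992), 623--679.

\bibitem{Rot} J.~J.~Rotman, \emph{An Introduction to the Theory of Groups}, 4th ed., Graduate Texts in Mathematics 148, Springer, 1995.

\bibitem{Var93} S.~R.~S.~Varadhan, \emph{Nonlinear diffusion limit for a system with nearest neighbor interactions II}, in Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals, Pitman Res. Notes Math. Ser. 283, 1993, 75--128.

\bibitem{Wac} H.~Wachi, \emph{Decision problem on interactions}, arXiv:2410.11292.

\end{thebibliography}

\end{document}
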